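\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cM}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\coRP}{\mathsf{coRP}}

\title{A Direct Proof that Pfaffian Recognition is in $\mathsf{coRP}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph is Pfaffian when its edges can be directed so that all its perfect matchings receive one sign in the Pfaffian expansion. In 2026, Pant and Singh proved that recognizing such graphs is in $\coRP$. Their algorithm tests a single orientation. To select that orientation it uses a 1989 theorem of Vazirani and Yannakakis, which rests on the structure theory of perfect matchings.

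We give a short proof in which no orientation has to be selected. Pfaffian orientations are described by a linear system over $\F_2$ with one equation for each perfect matching. We add up these equations with random weights, compute the sum by determinants, and solve the resulting equation. The only outside tools are Gaussian elimination and the Schwartz--Zippel lemma. This answers the question of Pant and Singh whether the reduction of Vazirani and Yannakakis can be avoided.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A set of edges of a graph is a \emph{matching} if no two of them share a vertex, and a \emph{perfect matching} if, in addition, it leaves no vertex uncovered. Counting perfect matchings is $\#\mathsf P$-complete~\cite{Valiant}, but it reduces to computing one determinant when the graph comes with a Pfaffian orientation.

Throughout, $G$ is a finite simple graph with vertex set $\{1,\ldots,2n\}$, where $n\ge1$. Its edge set is $E$, its number of edges is $m$, and its set of perfect matchings is $\cM(G)$. Given an orientation $D$ and a perfect matching $M$, list the edges of $M$ in any order, writing the tail of each edge just before its head. The list is a permutation of the vertices, and $\sign_D(M)$ denotes its sign. Exchanging two edges amounts to two transpositions, so their order does not matter. We call $D$ \emph{Pfaffian} if $\sign_D$ is constant on $\cM(G)$, and we call $G$ \emph{Pfaffian} if it has such an orientation. \emph{Pfaffian recognition} is the problem of deciding whether an input graph is Pfaffian. Graphs of odd order and the graph with no vertices are trivially Pfaffian, so our convention on the vertex set loses nothing.

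In 1963, Kasteleyn~\cite{Kasteleyn} constructed Pfaffian orientations of planar graphs. Robertson, Seymour, and Thomas~\cite{RST} in 1999, and McCuaig~\cite{McCuaig} in 2004, solved the recognition problem for bipartite graphs in polynomial time. For arbitrary graphs, Vazirani and Yannakakis~\cite{VY} showed in 1989 how to compute an orientation that is Pfaffian whenever the graph is. Their argument depends on Lov\'asz's work on the matching lattice~\cite{Lovasz87}. A later construction by Carvalho, Lucchesi, and Murty~\cite{CLM} depends on ear decompositions of matching covered graphs.

In 2026, Pant and Singh~\cite{PS} found a randomized test for a prescribed orientation. Running it on the orientation of Vazirani and Yannakakis, they obtained the following theorem.

\begin{theorem}[Pant and Singh]
\label{thm:main}
Pfaffian recognition belongs to $\coRP$. That is, some randomized polynomial time algorithm accepts every Pfaffian graph with probability $1$ and rejects every other graph with probability at least $1/2$.
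\end{theorem}

They asked whether the algebraic method can recognize Pfaffian graphs without first building that orientation. We show that it can, and that this gives a simpler proof. Encode an orientation by one unknown bit for each edge. Requiring a perfect matching to have a given sign is then a linear equation over $\F_2$. We multiply each of these exponentially many equations by a random weight and add them, obtaining one linear equation whose coefficients are computed by determinants. A union bound shows that, with probability at least $1/2$, this equation has the same solutions over $\F_2$ as the whole system.

The union bound takes the place of the theorem of Vazirani and Yannakakis, and with it goes all the structure theory behind Theorem~\ref{thm:main}. The proof also needs no algorithm for finding a perfect matching, no analysis of crossing edges, and no construction of extension fields. We make no attempt to match the running time of~\cite{PS}.

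Several ingredients come from earlier work. The idea of summing the sign parities of perfect matchings by principal minors in characteristic two is due to Pant and Singh. Lemma~\ref{lem:minors} is a variant of their Lemma~2.3, and we prove it from scratch. Describing Pfaffian orientations by linear algebra over $\F_2$ is classical~\cite{Little,VY}. Random substitution in Tutte's matrix~\cite{Tutte} goes back to Lov\'asz~\cite{Lovasz79}, and finding linear dependencies among polynomials by random evaluation is a known technique; see Kayal~\cite{Kayal}. Our contribution is to keep the orientation unknown, so that a single random substitution tests all orientations together.

Section~\ref{sec:algebraic} turns the sign conditions into one polynomial identity that is linear in the orientation. Section~\ref{sec:randomized} solves this identity at a random point and proves Theorem~\ref{thm:main}. Section~\ref{sec:open} lists two questions.

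\section{An algebraic characterization of Pfaffian graphs}
\label{sec:algebraic}

We first write the sign of a perfect matching as a function of an unknown orientation, and then collect all the signs in one polynomial.

\subsection{Signs under an unknown orientation}

For $z\in\F_2^E$, let $D_z$ be the orientation that directs an edge $e$ from its smaller end to its larger end if $z_e=0$, and the other way if $z_e=1$. Every orientation has this form. For $s\in\F_2$, call the pair $(s,z)$ \emph{valid} if $\sign_{D_z}(M)=(-1)^s$ for every $M\in\cM(G)$. By definition, $G$ is Pfaffian exactly when a valid pair exists.

Fix any linear order $\prec$ on $E$. For disjoint edges $e\prec f$, let $c_{ef}\in\F_2$ be the parity of the number of pairs $(u,v)\in e\times f$ with $u>v$. These constants do not depend on $z$.

\begin{lemma}
\label{lem:sign}
For all $z\in\F_2^E$ and $M\in\cM(G)$, we have $\sign_{D_z}(M)=(-1)^{q_z(M)}$, where
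\[
    q_z(M)=\sum_{e\in M}z_e+\sum_{\substack{e,f\in M\\ e\prec f}}c_{ef}.
\]
\end{lemma}

\begin{proof}
List the edges of $M$ in the order $\prec$, tail before head, and count inversions modulo $2$. The two ends of $e$ contribute $z_e$. The pairs with one vertex in $e$ and one in a later edge $f$ contribute $c_{ef}$.
\end{proof}

\subsection{Adding up the sign equations}

Take a variable $x_e$ for each edge, and work in the polynomial ring $\F_2[x_e:e\in E]$. Give each matching $N$ the weight $w(N)=\prod_{e\in N}x_e^2$, and put
\[
    P_{s,z}=\sum_{M\in\cM(G)}\bigl(s+q_z(M)\bigr)\,w(M).
\]
This polynomial has total degree at most $2n$.

\begin{proposition}
\label{prop:valid}
A pair $(s,z)$ is valid if and only if $P_{s,z}$ is the zero polynomial.
\end{proposition}

\begin{proof}
The monomials $w(M)$ are distinct. By Lemma~\ref{lem:sign}, the coefficient of $w(M)$ vanishes exactly when $\sign_{D_z}(M)=(-1)^s$.
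\end{proof}

Let $A$ be the symmetric $2n\times2n$ matrix with $A_{ij}=A_{ji}=x_e$ for each edge $e=ij$, and with zeros elsewhere. For a matching $N$, let $A-N$ be the principal submatrix on the vertices that $N$ does not cover, and define
\[
    H_N=w(N)\det(A-N).
\]
The determinant of an empty matrix is $1$.

\begin{lemma}
\label{lem:minors}
For every pair $(s,z)$,
\begin{equation}
\label{eq:linear}
    P_{s,z}=s\,H_\varnothing+\sum_{e\in E}z_e\,H_{\{e\}}
    +\sum_{\substack{e\prec f\\ e\cap f=\varnothing}}c_{ef}\,H_{\{e,f\}}.
\end{equation}
\end{lemma}

\begin{proof}
Expand $\det(A-N)$ as a sum over permutations. The matrix is symmetric and the characteristic is two, so the terms of $\sigma$ and $\sigma^{-1}$ cancel unless $\sigma=\sigma^{-1}$. An involution has a nonzero term exactly when it has no fixed point and each of its transpositions is an edge of $G$. These edges then form a matching $N'$ that completes $N$ to a perfect matching, and the term is $w(N')$. Hence
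\[
    H_N=\sum_{M\in\cM(G),\ M\supseteq N}w(M).
\]
The right side of~\eqref{eq:linear} therefore contains each $w(M)$ with coefficient $s+q_z(M)$, and has no other monomials.
\end{proof}

\section{Recognition by random substitution}
\label{sec:randomized}

The polynomials $H_N$ in~\eqref{eq:linear} do not involve $s$ or $z$. After a substitution for the variables $x_e$, the condition $P_{s,z}=0$ is thus a linear equation in $(s,z)$ with known coefficients.

\subsection{Testing all orientations at once}

We need the Schwartz--Zippel lemma~\cite{Schwartz,Zippel}.

\begin{lemma}
\label{lem:sz}
Let $S$ be a finite nonempty subset of a field $K$. A nonzero polynomial over $K$ in $m$ variables, of total degree at most $d$, vanishes at a uniformly random point of $S^m$ with probability at most $d/|S|$.
\end{lemma}

\begin{theorem}
\label{thm:system}
Given $G$, one can construct in randomized polynomial time a system $L$ of linear equations over $\F_2$, in the unknowns $s$ and $(z_e)_{e\in E}$, such that every valid pair solves $L$ and, with probability at least $1/2$, no other pair does.
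\end{theorem}

\begin{proof}
Let $k=m+n+2$, and let $S$ be the set of the $2^k$ polynomials in $\F_2[t]$ of degree less than $k$. The construction has three steps.
\begin{enumerate}
    \item Choose $\alpha=(\alpha_e)_{e\in E}\in S^E$ uniformly at random, using $mk$ random bits.
    \item For every matching $N$ with at most two edges, compute $H_N(\alpha)\in\F_2[t]$.
    \item Let $L$ be the system obtained by comparing the coefficients of each power of $t$ in
    \[
        s\,H_\varnothing(\alpha)+\sum_{e\in E}z_e\,H_{\{e\}}(\alpha)
        =\sum_{\substack{e\prec f\\ e\cap f=\varnothing}}c_{ef}\,H_{\{e,f\}}(\alpha).
    \]
\end{enumerate}
Step~2 requires at most $1+m+\binom m2$ determinants of order at most $2n$ over $\F_2[t]$. Fraction-free Gaussian elimination~\cite{Bareiss} computes each in polynomial time, since its intermediate entries are minors and so have degree less than $2nk$. Each $H_N(\alpha)$ also has degree less than $2nk$, so $L$ has at most $2nk$ equations.

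By Lemma~\ref{lem:minors}, a pair $(s,z)$ solves $L$ exactly when $P_{s,z}(\alpha)=0$. If the pair is valid, this holds for every $\alpha$ by Proposition~\ref{prop:valid}. For a fixed invalid pair, $P_{s,z}$ is a nonzero polynomial of degree at most $2n$. By Lemma~\ref{lem:sz} with $K=\F_2(t)$, that pair solves $L$ with probability at most $2n/2^k$. There are only $2^{m+1}$ pairs, so
\[
    \Pr[\text{some invalid pair solves }L]
    \le 2^{m+1}\cdot\frac{2n}{2^k}=\frac{n}{2^n}\le\frac12. \qedhere
\]
\end{proof}

\subsection{Recognizing Pfaffian graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $L$ by Theorem~\ref{thm:system}, and accept if and only if Gaussian elimination over $\F_2$ finds a solution. If $G$ is Pfaffian, a valid pair exists and solves $L$, so the algorithm always accepts. Otherwise no pair is valid, so with probability at least $1/2$ the system has no solution and the algorithm rejects.
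\end{proof}

The same computation gives more than the decision. With probability at least $1/2$, the orientations $D_z$ arising from solutions of $L$ are precisely the Pfaffian orientations of $G$. In that event, solving $L$ produces a Pfaffian orientation if one exists, and a prescribed orientation $D_z$ is tested by substituting $(0,z)$ and $(1,z)$ into $L$. Increasing $k$ by $r$ lowers the failure probability to at most $2^{-r-1}$.

\section{Open questions}
\label{sec:open}

The proof gives no way to choose $\alpha$ without randomness. Can one compute, in deterministic polynomial time, a point $\alpha\in\F_2[t]^E$ at which none of the nonzero polynomials $P_{s,z}$ vanishes? This would put Pfaffian recognition in $\mathsf P$. Also, an orientation found by the algorithm is Pfaffian only with high probability. Does every Pfaffian graph have a short certificate that can be checked deterministically, so that the problem lies in $\mathsf{NP}$?

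\end{document}
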